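\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Kum}{Kum}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
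\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{nonumbering}{Theorem}
\theoremstyle{definition}
\newtheorem*{convention}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Kimura's conjecture up to a factor]{Kimura's conjecture for hypersurfaces, up to a homologically non-trivial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the relation expressing finite-dimensionality of the motive of a smooth hypersurface holds modulo rational equivalence, after taking the product with one homologically non-trivial cycle. This cycle depends only on the degree and the dimension. In the same sense, the motive of every complex variety is Schur-finite.
\end{abstract}

\maketitle

A Chow motive is \emph{finite-dimensional} if it is the sum of a motive with a vanishing exterior power and a motive with a vanishing symmetric power. For a smooth hypersurface $X\subset\PP^{n+1}$, this comes down to the vanishing of a single cycle. Let $A^i(\ )$ denote Chow groups with rational coefficients, let $\pi_X\in A^n(X\times X)$ be the usual projector on primitive cohomology, and let $\beta$ be the primitive Betti number. The cycle in question is
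\[
\kappa(X):=\sum_{g\in\Sy_{\beta+1}}\sgn(g)^{n+1}\ \Gamma_g\circ(\pi_X)^{\times(\beta+1)}\quad\in A^{n(\beta+1)}(X^{2\beta+2}).
\]

\begin{conjecture}[Kimura \cite{Kim}, O'Sullivan]\label{kim}
Every Chow motive is finite-dimensional. In particular, $\kappa(X)=0$ for every smooth hypersurface $X$.
\end{conjecture}

Conjecture \ref{kim} implies that homologically trivial correspondences are nilpotent, and hence it implies Bloch's conjecture for surfaces with $p_g=0$. Bloch's conjecture was for a long time treated one family at a time, for instance in \cite{V8} and \cite{Lat}; a proof for all surfaces with $p_g=0$ is given in the recent preprint \cite{OAI}. Much less is known when there is transcendental cohomology. Conjecture \ref{kim} holds for varieties dominated by products of curves \cite{Kim}, and for certain families of K3 surfaces (cf.\ \cite{FF} and the references there). For hypersurfaces of arbitrary degree and dimension, the closest result in the literature seems to be due to Ayoub \cite{Ay1}. He shows that if motivic nearby cycles are conservative, then all motives are \emph{Schur-finite}, i.e.\ annihilated by some Schur functor.

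The results of this note are unconditional, and they involve no restriction on degree, dimension or Hodge numbers.

\begin{nonumbering}[=theorem \ref{main}]
Let $d\ge2$ and $n\ge1$. There exist a smooth projective variety $T$ and a cycle $t\in A^c(T)$ with non-zero cohomology class, such that
\[
\kappa(X)\times t=0\quad\hbox{in}\ A^\ast(X^{2\beta+2}\times T)
\]
for every smooth hypersurface $X\subset\PP^{n+1}$ of degree $d$.
\end{nonumbering}

\begin{nonumbering}[=theorem \ref{schur}]
Let $X$ be any smooth projective variety. There exist a partition $\mu$, a smooth projective variety $T$ and a cycle $t\in A^c(T)$ with non-zero cohomology class, such that the projector $p_\mu$ defining the Schur functor $S_\mu h(X)$ satisfies
\[
p_\mu\times t=0\quad\hbox{in}\ A^\ast(X^{2|\mu|}\times T).
\]
\end{nonumbering}

There is also a version of theorem \ref{main} for cyclic covers of arbitrary varieties (theorem \ref{twisted}). As a corollary, the nilpotent form of Bloch's conjecture on correspondences holds for all smooth surfaces in $\PP^3$, up to the same factor $t$ (corollary \ref{cor}).

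These statements fall short of conjecture \ref{kim}, because we are not able to cancel $t$. One could cancel it if it had non-zero intersection number with some algebraic cycle; what we prove is that it has non-zero intersection number with some topological cycle. Remark \ref{strength} discusses how much such a relation says.

Here is the idea of the proof. We realize the motive to be killed as part of a degenerate member of a family of motives $F$, of rank $b$ say, attached to a linear system on a symmetric product. In cohomology one has
\[
F\ \cong\ {\textstyle\bigwedge^{b-1}}F^\vee\otimes\det F .
\]
Deligne's theorem of the fixed part turns this into algebraic correspondences, at the price of the auxiliary variety $T$. A stratification argument, in the manner of Voisin's method of spread \cite{V0}, \cite{Lat}, determines their composition modulo rational equivalence. Finally, the local monodromy of the right-hand side forces this composition to specialize to zero.

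Several ingredients are borrowed. Twisting by a character of large order to separate monodromy eigenvalues is modelled on Katz's middle convolution \cite{Katz}. The theorem of the fixed part plays a similar role in Andr\'e's deformation principle \cite{An}. The use of nearby cycles to prove Schur-finiteness by induction on the dimension is Ayoub's \cite{Ay1}.

\begin{convention}
All varieties are quasi-projective over $\C$, and SNC means simple normal crossings. A cycle on a smooth projective variety is \emph{homologically non-trivial} if its class in singular cohomology is non-zero.

Theorems \ref{main} and \ref{schur} and corollary \ref{cor} are statements with rational coefficients. Elsewhere we use coefficients in $\bar\QQ$, in order to have eigenspaces; lemma \ref{formal}(iv) allows us to return to $\QQ$.
\end{convention}

\section{Preliminaries}

\subsection{Relative motives}

Let $\DM(B)$ be the triangulated category of constructible motives over $B$, with unit $\one$. We write $M\tw{c}:=M(c)[2c]$. The two direct images to a point are denoted $R\Gamma$ and $R\Gamma_c$, and $h(T):=R\Gamma(T,\one)$. A motive over a point and its pullback to $B$ are denoted by the same letter. By a \emph{Chow motive over $B$} we mean a direct summand of $q_\ast\one\tw{c}$, where $q\colon W\to B$ is smooth projective. These objects are dualizable, and they are stable under duals and tensor products.

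\begin{theorem}[Voevodsky, Ayoub, Cisinski--D\'eglise]\label{dm}
\

\noindent
(i) The categories $\DM(B)$ have the six operations, with localization, purity, \'etale descent, and smooth and proper base change. For $Y$ smooth, $\Hom_{\DM(Y)}(\one,\one\tw c)=A^c(Y)$. Ordinary Chow motives form a full subcategory of $\DM(\C)$, and $\Hom(M,M'[1])=0$ for any two of them.

\noindent
(ii) There is a Betti realization commuting with the six operations.

\noindent
(iii) Let $C\subset\Af^1$ be an open neighbourhood of $0$, and $C^\circ:=C\setminus\{0\}$. For $W\to C$ there is an exact nearby cycle functor $\Psi\colon\DM(W|_{C^\circ})\to\DM(W_0)$, compatible with smooth pullback and projective pushforward. For $W=C$ it is symmetric monoidal, and it is the identity on motives pulled back from a point.
\end{theorem}

\begin{proof}
See \cite{CD} for (i), \cite{Ay3} for (ii), and \cite[Section 3.5]{Ay2} for (iii).
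\end{proof}

Let $M$ be a Chow motive whose realization is concentrated in one degree $w$. We set
\[
\lambda^jM:={\textstyle\bigwedge^j}M\quad(w\ \hbox{even}),\qquad \lambda^jM:=\Sym^jM\quad(w\ \hbox{odd}).
\]
In both cases $\lambda^jM=\bigwedge^j(M[w])[-jw]$, and its realization is the ordinary exterior power.

\begin{lemma}\label{fixed}
Let $B$ be smooth and connected. Let $M$ be a Chow motive over $B$ whose realization is a constant local system of rank one, placed in one degree. Then there exist a smooth projective variety $T$ and a morphism $M\to h(T)\tw c$ whose realization is injective on stalks.
\end{lemma}

\begin{proof}
Write $M^\vee$ as a summand of $q_\ast\one\tw{c'}$ with $q\colon W\to B$ smooth projective, and let $T$ be a smooth projective compactification of $W$. By \cite[Th\'eor\`eme 4.1.1]{Del}, every monodromy invariant class on a fibre of $q$ comes from $T$. Therefore the composition
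\[
h(T)\tw{c'}\to q_\ast\one\tw{c'}\to M^\vee
\]
is surjective on stalks. This remains true for a suitable connected component of $T$. Now dualize.
\end{proof}

\subsection{Motives killed by a cycle}

\begin{definition}
Let $T$ be smooth projective, and regard $t\in A^c(T)$ as a morphism $\one\to h(T)\tw c$. We say that $t$ \emph{kills} $M\in\DM(\C)$ if $\ide_M\otimes t=0$. We call $M$ \emph{almost zero} if it is killed by a homologically non-trivial cycle, and \emph{almost Schur-finite} if some $S_\mu M$ is almost zero.
\end{definition}

If $M$ is the Chow motive defined by a projector $p$, then $t$ kills $M$ precisely when $p\times t=0$.

\begin{lemma}\label{formal}
\

\noindent
(i) The almost zero motives form a thick tensor ideal.

\noindent
(ii) The almost Schur-finite motives form a thick subcategory, stable under Tate twists.

\noindent
(iii) Let $M$ be a Chow motive over $C^\circ$. If $t$ kills every closed fibre of $M$, then $t$ kills $\Psi M$.

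\noindent
(iv) For every homologically non-trivial $t\in A^c(T)$ there is a homologically non-trivial $t'\in A^c(T)$ with rational coefficients, such that $z\times t=0$ implies $z\times t'=0$ for all cycles $z$ with rational coefficients.

\noindent
(v) Let $M$ be a Chow motive over $\C$ with realization of rank $\beta$, concentrated in one degree. If $t$ kills $\lambda^kM$ for some $k>\beta$, then $t$ kills $\lambda^{\beta+1}M$.
\end{lemma}

\begin{proof}
(i) Only cones need an argument. Let $M'\to M\to M''$ be a distinguished triangle, where $t'$ kills $M'$ and $t''\colon\one\to P''$ kills $M''$. Then $\ide_M\otimes t''$ factors through $M'\otimes P''$. Hence $t''\times t'$, which is homologically non-trivial, kills $M$.

(ii) If $S_\mu M$ is almost zero then so is $S_\nu M$ for $\nu\supset\mu$, being a summand of $S_\mu M\otimes M^{\otimes j}$. For a triangle as above, the natural filtration on tensor powers exhibits $S_\mu M$ as an iterated extension of objects $S_{\mu'}M'\otimes S_{\mu''}M''$ with non-zero Littlewood--Richardson coefficient (cf.\ \cite{Maz}). Given a square diagram, one of $\mu',\mu''$ contains it whenever $\mu$ is a sufficiently large square \cite[Section 1]{Del2}. Now apply (i). Stability under shifts, twists and summands is clear.

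(iii) If $M$ is cut out from $W\to C^\circ$, the morphism $\ide_M\otimes t$ is a cycle on $W\times_{C^\circ}W\times T$. It vanishes on all closed fibres, hence over a dense open of $C^\circ$ \cite[Theorem 3.1]{Vo}. Apply $\Psi$.

(iv) Expand $t$ in a $\QQ$-basis of $\bar\QQ$, and take a homologically non-trivial component.

(v) The partial trace over the last factor of the projector defining $\lambda^{j+1}M$ is $\pm\frac{\beta-j}{j+1}$ times the projector defining $\lambda^jM$. This number is non-zero for $j>\beta$, so descending induction applies.
\end{proof}

\begin{remark}\label{strength}
Suppose that $z\times t=0$, with $t$ homologically non-trivial. Then $z$ is homologically trivial. It is also Abel--Jacobi trivial, because the class of $t$ spans a direct summand of a Hodge structure. If $t$ is numerically non-trivial then $z=0$, as one sees by intersecting with a cycle on $T$ and pushing forward.

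The existence of $t$ is not a formal consequence of vanishing in cohomology. In the free rigid tensor category on an object $M$ of dimension $\beta$, the object $\bigwedge^{\beta+1}M$ has zero realization in vector spaces, and yet no non-zero morphism kills it.
\end{remark}

\subsection{A nilpotence result}

The next statement is a form of Voisin's theorem on modified diagonals \cite{V10}. We include the short proof.

\begin{proposition}\label{nilp}
Let $Y$ and $T$ be connected smooth projective varieties, $o\in Y$, $\gamma\in A^c(Y\times T)$ and $t:=\gamma|_{o\times T}$. For large $r$, the cycle $Y\times t^{\times r}$ lies in the ideal of $A^\ast(Y\times T^r)$ generated by the $r$ pullbacks of $\gamma$.
\end{proposition}

\begin{proof}
Put $\delta:=\gamma-Y\times t$. For a smooth projective $W$ mapping to $Y$, let $\delta^{(r)}_W\in A^\ast(W\times T^r)$ be the product of the $r$ pullbacks of $\delta$. We show by induction on $\dim W$ that $\delta_W^{(r)}=0$ for large $r$. Expanding $\delta_Y^{(r)}=0$ then gives the result.

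Over a geometric generic point of $W$, the cycle $\delta$ is algebraically trivial. Some external power of it therefore vanishes, by the theorem of Voevodsky and Voisin \cite{Voe}, \cite{V9}. Thus some $\delta^{(r)}_W$ is pushed forward from $W'\times T^r$, where $W'\to W$ is smooth projective of smaller dimension (possibly disconnected or empty). Choose $r'$ with $\delta_{W'}^{(r')}=0$. The projection formula gives $\delta_W^{(r+r')}=0$.
\end{proof}

\subsection{Characters}

A \emph{character} on a variety $U$ is a rank one local system $\LL$ of finite order. It defines an invertible object of $\DM(U)$, namely an eigenspace in the direct image of $\one$ from a cyclic \'etale cover. We write $A^\ast(U,\LL)$ for the corresponding eigenspace in the Chow groups of the cover. These groups have the usual localization sequence, and $A^c(U,\LL)=\Hom(\one,\LL\tw c)$ for $U$ smooth.

Given a primitive $m$th root of unity $\zeta$ with $m>1$, and an invertible function $f$, we let $\Kum(f)$ be the pullback under $f$ of the character on $\Gm$ with monodromy $\zeta$. Since translations act trivially on the motive of $\Gm$,
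\begin{equation}\label{gm}
R\Gamma_c(\Gm,\Kum(x))=0.
\end{equation}

\begin{lemma}\label{clean}
Let $W$ be smooth, $D=D'+D''$ an SNC divisor, and $\LL$ a character on $W\setminus D$ with non-trivial monodromy around every component of $D''$. Let $j'\colon W\setminus D\to W\setminus D''$ and $j''\colon W\setminus D''\to W$ be the inclusions. Then
\[
j''_!j'_!\LL\ \xrightarrow{\cong}\ j''_\ast j'_!\LL .
\]
In particular, suppose that $D'=0$ and that $W$ is projective over a variety $B$, and let $\pi\colon W\setminus D\to B$ be the projection. Then $\pi_!\LL=\pi_\ast\LL$, and this is a Chow motive over a dense open of $B$.
\end{lemma}

\begin{proof}
The first statement is \'etale local. We may thus assume that $\LL$ is trivialized by a cover $\wt W\to W$ extracting roots of the equations of the components of $D$. Then $\wt W$ is smooth, and the reduced preimage of $D$ is SNC. The cone of our morphism is an eigenspace in the direct image of the analogous cone for $\one$ on $\wt W$. By localization and purity, the latter cone is, equivariantly, an iterated extension of shifted Tate twists of the unit objects of closed strata lying over $D''$. Each such stratum is fixed pointwise by the inertia group of a component of $D''$. This group acts trivially on the corresponding Tate twist, whereas it acts non-trivially on our eigenspace. So the eigenspace is zero.

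For the second statement, let $q\colon W'\to B$ be obtained by resolving the cyclic cover of $W$ defined by $\LL$. The isomorphism $\pi_!\LL\to\pi_\ast\LL$ factors through $q_\ast\one$, and $q$ is smooth over a dense open.
\end{proof}

\begin{lemma}\label{hom}
Let $\pi\colon\UU\to B$ be smooth of relative dimension $N$, with $B$ smooth. Let $\KK$ be a character on $\UU$, and let $P=h(T)\tw c$ with $T$ smooth projective. There is an isomorphism
\[
\Hom(\pi_!\KK,\pi_\ast\KK\otimes P)\ \cong\ A^{N+c}(\UU\times_B\UU\times T,\ \KK^{-1}\boxtimes\KK),
\]
compatible with pullback to any smooth variety over $B$. For $\gamma\in A^c(\UU\times T)$, the diagonal cycle $\Delta_\ast\gamma$ corresponds to multiplication by $\gamma$,
\[
m_\gamma\colon\pi_!\KK\to\pi_!\KK\otimes P,
\]
followed by the natural map $\pi_!\to\pi_\ast$.
\end{lemma}

\begin{proof}
Let $\pi'\colon\UU\times T\to B$ be the projection, so that $\pi_\ast\KK\otimes P=\pi'_\ast\KK\tw c$. Let $p_1,p_2$ be the projections of $\UU\times_B(\UU\times T)$. Adjunction, base change and purity identify the left-hand side with
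\[
\Hom(p_{2!}p_1^\ast\KK,\KK\tw c)=\Hom(p_1^\ast\KK,p_2^\ast\KK\tw{N+c}).
\]
These identifications commute with the base change maps. The last assertion holds because the Gysin map of the diagonal, followed by the trace map of $p_2$, is the identity.
\end{proof}

\section{Construction of the family}

\begin{notation}\label{not}
Let $X$ be a connected smooth projective variety of dimension $n\ge1$. Let $D=\sum D_i$ be an SNC divisor, and $\LL$ a character on $U:=X\setminus D$. Let $L=\OO_X(\sum a_iD_i)$, with all $a_i>0$, be a tensor product of two very ample line bundles. Let $s_\infty$ be a section of $L$ with divisor $\sum a_iD_i$.

We fix an odd prime $m$ dividing neither the $a_i$ nor the order of $\LL$, and a primitive $m$th root of unity $\zeta$.

\smallskip\noindent
(i) A section $s\in H^0(X,L)$ is \emph{good} if $\dv(s)$ is smooth and $D+\dv(s)$ is SNC. For good $s$ we put
\[
U_s:=U\setminus\dv(s),\qquad M_s:=R\Gamma_c\bigl(U_s,\ \LL\otimes\Kum(s/s_\infty)\bigr).
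\]
The monodromy is non-trivial around each boundary component. By lemma \ref{clean}, $M_s$ is a Chow motive, and it is also computed by $R\Gamma$. As $U_s$ is affine, its realization is concentrated in degree $n$. The rank is $|\chi(U_s)|$, which depends neither on $s$ nor on $m$. We set
\[
k:=|\chi(U_s)|+1.
\]

\noindent
(ii) Put $Y:=X^k$, $N:=nk$, $G:=\Sy_k$ and $\rho:=\sgn^{n+1}$, and let $p_\rho\in\QQ[G]$ be the idempotent of $\rho$. Let $D_Y:=Y\setminus U^k$, and
\[
V:=H^0(Y,L^{\boxtimes k})^G,\qquad \UU:=\{(u,y)\in V\times U^k\mid u(y)\neq0\}\ \xrightarrow{\ \pi\ }\ V.
\]
On $\UU$ we have the $G$-invariant invertible function $f(u,y):=u(y)/s_\infty^{\boxtimes k}(y)$, and the $G$-equivariant character
\[
\KK:=\LL^{\boxtimes k}\otimes\Kum(f).
\]

\noindent
(iii) Let $B\subset V$ be a dense open over which $\dv(u)$ is smooth, $D_Y+\dv(u)$ is SNC, and $\pi_!\KK=\pi_\ast\KK$ is a Chow motive. It exists by lemma \ref{sep} below, Bertini's theorem and lemma \ref{clean}. We define
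\[
F:=p_\rho(\pi_!\KK)|_B .
\]
\end{notation}

For good $s$, the fibre of $\UU$ over the point $s^{\boxtimes k}\in V$ is $(U_s)^k$. The K\"unneth formula gives
\begin{equation}\label{special}
p_\rho(\pi_!\KK)|_{s^{\boxtimes k}}=\lambda^kM_s .
\end{equation}
By the choice of $k$, this motive has zero realization.

\begin{lemma}\label{sep}
Let $H$ be very ample on $X$. The linear system $H^0(Y,H^{\boxtimes k})^G$ is base point free. The morphism it defines separates $G$-orbits, and it is an immersion at points with pairwise distinct coordinates.
\end{lemma}

\begin{proof}
It suffices to use the sections $s^{\boxtimes k}$. A point $x\in X$ defines a non-zero linear form $\ell_x$ on $H^0(X,H)$, up to a scalar, and $(x_1,\ldots,x_k)$ is sent to the polynomial $\prod\ell_{x_i}$. This polynomial is non-zero and determines its factors. Suppose that the $\ell_i:=\ell_{x_i}$ are pairwise non-proportional, and that $\sum_i\dot\ell_i\prod_{j\ne i}\ell_j$ is a multiple of $\prod\ell_j$. Then $\ell_i$ divides $\dot\ell_i$ for each $i$, which proves the last claim.
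\end{proof}

\begin{lemma}\label{rank}
The realization of $F$ is a local system placed in degree $N$. Its rank $b$ is positive, and does not depend on $m$.
\end{lemma}

\begin{proof}
The fibres $\UU_u$ are affine and $\pi_!\KK=\pi_\ast\KK$ over $B$, which gives the first claim. An element $g\in G$ acts trivially on the stalks of $\KK$ at its fixed points. The Lefschetz formula for automorphisms of finite order gives
\begin{equation}\label{euler}
b=\frac{(-1)^N}{k!}\sum_{g\in G}\rho(g)\,\chi\bigl((\UU_u)^g\bigr),
\end{equation}
and $m$ does not appear on the right.

Choose $y\in U^k$ with pairwise distinct coordinates, and consider the sections in $V$ that vanish to order two at $y$. Apply lemma \ref{sep} to the two very ample factors of $L$, and multiply sections vanishing at $y$. One finds that this subsystem has base locus $Gy$, and that every quadratic form occurs as a leading term at $y$. The divisor of a general member $u_1$ thus has ordinary double points along the free orbit $Gy$, and elsewhere it is smooth and transverse to the strata of $D_Y$.

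After blowing up $Gy$, the monodromy around the exceptional divisors is $\zeta^2\ne1$. By lemma \ref{clean}, $H_c^\ast(\UU_{u_1},\KK)$ is again concentrated in degree $N$. So the right-hand side of (\ref{euler}) is non-negative at $u_1$. Moving $u_1$ into $B$ smooths the $k!$ double points. This adds $(-1)^Nk!$ to the Euler characteristic for $g=1$, and leaves the other terms unchanged. Hence $b\ge1$.
\end{proof}

\section{An intermediate result}

As $b$ does not depend on $m$, we are free to choose $m>b$.

\begin{proposition}\label{key}
In notation \ref{not}, assume that $m>b$. There exists a homologically non-trivial cycle that kills $\lambda^kM_s$ for every good section $s$.
\end{proposition}

\begin{proof}
The group $H_1(B,\ZZ)$ is generated by loops around the divisorial components of $V\setminus B$. By the local monodromy theorem, the determinant of the realization of $F$ therefore has finite order. Let $\Theta$ be this character. Lemma \ref{fixed} provides morphisms
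\[
\lambda^bF\otimes\Theta^{-1}\to P_1:=h(T_1)\tw{c_1},\qquad \lambda^bF^\vee\otimes\Theta\to P_2:=h(T_2)\tw{c_2},
\]
whose realizations are injective on stalks. Put
\[
Q:=\lambda^{b-1}F^\vee\otimes\Theta\otimes P_1,\qquad T:=T_1\times T_2,\qquad P:=P_1\otimes P_2=h(T)\tw c .
\]
The products $F\otimes\lambda^{b-1}F\to\lambda^bF$ and $F^\vee\otimes\lambda^{b-1}F^\vee\to\lambda^bF^\vee$ give, by duality, the first arrows in
\[
F\to\lambda^{b-1}F^\vee\otimes\lambda^bF\to Q,\qquad
Q\to F\otimes\lambda^bF^\vee\otimes\Theta\otimes P_1\to F\otimes P .
\]
On stalks of the realization, both first arrows are isomorphisms and both second arrows are injective. Since $b>0$, the composition
\begin{equation}\label{e}
e\colon\ F\to Q\to F\otimes P
\end{equation}
is non-zero on these stalks. We now determine its shape modulo rational equivalence.

\begin{lemma}\label{spread}
Every morphism $F\to F\otimes P$ over $B$ is the restriction to $F$ of $m_\gamma$, for some $G$-invariant cycle $\gamma\in A^c(Y\times T)$.
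\end{lemma}

\begin{proof}
By lemma \ref{hom}, a morphism $\pi_!\KK\to\pi_!\KK\otimes P$ over $B$ is a cycle twisted by $\KK^{-1}\boxtimes\KK$. It extends to an element of
\[
A^{N+c}(\UU\times_V\UU\times T,\ \KK^{-1}\boxtimes\KK).
\]
Project to $U^k\times U^k$, and let $R\subset U^k\times U^k$ be the union of the graphs of the elements of $G$.

For $(y,y')\notin R$, the linear forms $f(\cdot,y)$ and $f(\cdot,y')$ on $V$ are independent (lemma \ref{sep}). So the complement of $R$ has a stratification such that, over each stratum $Z$, our variety is
\[
Z\times T\times\Gm^2\times\Af^{\dim V-2},
\]
the two forms being the coordinates $x,x'$ on $\Gm^2$. The character is the product of $\Kum(x'/x)$ with a character on $Z$. Pass to a cover $\wt Z$ trivializing the latter, and extract an $m$th root of $x'/x$. The result is an open subset of an affine space over $\wt Z\times T$. Its Chow groups come from $\wt Z\times T$, so $\mu_m$ acts trivially on them, and the eigenspace we need is zero. By localization, our cycle is supported over $R$.

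The preimage of $R$ is covered by copies of $\UU\times T$ indexed by $g\in G$. On each copy, equivariance trivializes $\KK^{-1}\boxtimes\KK$. Moreover $A^c(Y\times T)\to A^c(\UU\times T)$ is onto, since $\UU$ is open in $V\times Y$. Our morphism therefore equals $\sum_g g\circ m_{\gamma_g}$ for some $\gamma_g\in A^c(Y\times T)$. Composing on both sides with $p_\rho$ gives $p_\rho m_\gamma p_\rho$, where $\gamma=\sum\rho(g)\gamma_g$. This expression does not change when $\gamma$ is averaged over $G$, after which $m_\gamma$ commutes with $p_\rho$.
\end{proof}

Write $e=m_\gamma|_F$, and put $t:=\gamma|_{o\times T}$ for some $o\in Y$. The K\"unneth components of $\gamma$ of positive degree on $Y$ act as zero on the stalks of the realization of $F$, because these sit in a single degree. So $e$ acts on stalks as $\ide\otimes[t]$. It follows that \emph{$t$ is homologically non-trivial}. Note that no good section has been chosen so far.

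Now let $s$ be good, and put $\sigma:=s^{\boxtimes k}$. Choose a general $v\in V$, so that $\sigma+v\in B$ and $D_Y+\dv(\sigma)+\dv(v)$ is SNC. We pull everything back along the line
\[
\varepsilon\mapsto\sigma+\varepsilon v .
\]
Here $\varepsilon$ ranges over a Zariski neighbourhood $C$ of $0\in\Af^1$, which we may shrink, such that $C^\circ$ maps to $B$. Let $j\colon C^\circ\to C$ be the inclusion. Let $\UU^{(r)}\subset Y^r\times C^\circ$ be the $r$th fibre power of $\UU$ over $C^\circ$, and let $f_1,\ldots,f_r$ be the pullbacks of $f$.

\begin{lemma}\label{model}
For every $r\ge0$, after shrinking $C$, there is a projective birational morphism $W_r\to Y^r\times C$, which is an isomorphism over $\UU^{(r)}$, such that:

\noindent
(i) $W_r$ is smooth, and the complement of $\UU^{(r)}$ is an SNC divisor;

\noindent
(ii) the fibre over $0$ is reduced, and each $f_i$ has order $0$ or $1$ along each of its components.

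\noindent
Moreover, $W_1\to Y\times C$ is an isomorphism over $(Y\setminus\dv(\sigma))\times\{0\}$, and every other point of the fibre over $0$ lies on a component of that fibre along which $f_1$ has order $1$.
\end{lemma}

\begin{proof}
Take $W_0=C$, and suppose that $W_{r-1}$ has been constructed. On $W_{r-1}\times Y$, the boundary of $W_{r-1}$ together with $D_Y+\dv(\sigma)+\dv(v)$ is an SNC divisor $\Sigma$. It contains the two reduced divisors
\[
A:=\dv(\sigma),\qquad A':=\dv(\varepsilon v),
\]
which have no common component. For each pair formed by a component of $A$ and a component of $A'$, in turn, blow up the intersection of their strict transforms. Start with the pairs involving a component of $\dv(\varepsilon)$.

Each centre is a codimension two stratum of an SNC divisor, so it lies in no third component. On the resulting variety $W_r$, the pullbacks of $A$ and $A'$ are therefore $\wt A+E$ and $\wt A'+E$, where $E$ is the reduced exceptional divisor and the strict transforms $\wt A,\wt A'$ are disjoint. For the same reason the fibre over $0$ stays reduced, and the orders of $f_1,\ldots,f_{r-1}$ along a new component of it equal their orders along an old one. All centres lie outside $\UU^{(r)}$.

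The function $\varphi:=\sigma/(\varepsilon v)$ is now a morphism $W_r\to\PP^1$, and
\[
\dv(\sigma+\varepsilon v)=E+\varphi^{-1}(-1).
\]
We claim that $\varphi^{-1}(-1)$ is smooth and transverse to all strata of the preimage of $\Sigma$, near the fibre over $0$. At a point of $W_{r-1}\times Y$ over $0$, choose \'etale coordinates in which $\Sigma$ is a union of coordinate hyperplanes. Then $\varphi$ is a unit times a Laurent monomial in which some coordinate has exponent $-1$. Absorbing the unit into that coordinate makes $\varphi$ a non-constant monomial. The blow-ups are toric in these coordinates. On any torus orbit where $\varphi$ is neither $0$ nor $\infty$, it restricts to a non-trivial character of the orbit, and so it is a submersion. This proves the claim.

By properness, we can shrink $C$ so that transversality holds everywhere, which gives (i). The order of $f_r$ along a component of the fibre over $0$ is $1$ if that component lies in $E$, and $0$ otherwise. This gives (ii). The last assertion follows from the order in which the centres were blown up.
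\end{proof}

Let $\theta$ be a character on $C^\circ$ with monodromy $\xi$ at $0$. By the K\"unneth formula, the motive
\[
K:=(\pi_!\KK^{\pm1})^{\otimes r}\otimes\theta\quad\in\DM(C^\circ)
\]
is the direct image with compact supports of a character on $\UU^{(r)}$. Around a component of the fibre of $W_r$ over $0$, this character has monodromy $\xi\zeta^{\pm i}$ for some $0\le i\le r$. Apply lemma \ref{clean} with $D''$ equal to that fibre, and push forward to $C$. We obtain
\begin{equation}\label{nonres}
j_!K\xrightarrow{\ \cong\ }j_\ast K\qquad\hbox{provided that}\ \xi\zeta^{\pm i}\ne1\ \hbox{for}\ 0\le i\le r.
\end{equation}

\begin{lemma}\label{mono}
The monodromy of $\Theta$ at $0\in C$ is $\zeta^b$, and $j_!Q\to j_\ast Q$ is an isomorphism.
\end{lemma}

\begin{proof}
For the first assertion we work in the Betti realization. The eigenvalues of the monodromy of $\pi_!\KK$ at $0$ are roots of unity. By (\ref{nonres}) with $r=1$, they belong to $\{1,\zeta\}$.

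We compute the unipotent nearby cycles of $\pi_!\KK$ on $W_1$, extending $\KK$ by zero. By lemma \ref{clean}, their stalks vanish on every component of the fibre over $0$ along which $f_1$ has order $1$. What remains of this fibre is $Y\setminus\dv(\sigma)$. Near it, the sheaf is locally (in the analytic topology) pulled back from $Y$, so that its nearby cycles equal its restriction. Consequently the natural map from $H^\ast_c(\UU_\sigma,\KK)$ to the unipotent nearby cycles of $\pi_!\KK$ is an isomorphism. This map is defined without reference to $W_1$, and is $G$-equivariant. The $\rho$-part of its source is zero by (\ref{special}). Hence all $b$ eigenvalues on $F$ are equal to $\zeta$, and their product is $\zeta^b$.

By duality and lemma \ref{clean}, $F^\vee$ is a summand of $\pi_!\KK^{-1}\tw N$. So $Q$ is a summand of the tensor product of a constant Chow motive with
\[
(\pi_!\KK^{-1})^{\otimes(b-1)}\otimes\Theta .
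\]
For $0\le i\le b-1$ we have $1\le b-i\le b<m$, and hence $\zeta^{b-i}\neq1$. Thus (\ref{nonres}) applies.
\end{proof}

We can now specialize. From here on, $\pi$ denotes the smooth morphism $\UU_C\to C$. By (\ref{e}), the morphism
\[
m_\gamma p_\rho\colon\ \pi_!\KK\to\pi_\ast\KK\otimes P
\]
factors through $Q$ over $C^\circ$. By adjunction and lemma \ref{mono}, this factorization extends over $C$ to a morphism
\[
\bar e\colon\ \pi_!\KK\to j_\ast Q\cong j_!Q\to\pi_\ast\KK\otimes P .
\]
The restriction of $\bar e$ to the point $0$ vanishes, since that of $j_!Q$ does.

By lemma \ref{hom}, $m_\gamma p_\rho$ and $\bar e$ are twisted cycles on the smooth variety $\UU_C\times_C\UU_C\times T$. They agree over $C^\circ$, so their difference is pushed forward from the fibre over $0$. That fibre has trivial normal bundle, so the two cycles have the same restriction to it. It follows that
\[
m_\gamma p_\rho\colon\ R\Gamma_c(\UU_\sigma,\KK)\to R\Gamma(\UU_\sigma,\KK)\otimes P
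\]
is zero. Here $R\Gamma=R\Gamma_c$, by lemma \ref{clean}. In view of (\ref{special}), multiplication by $\gamma$ thus vanishes on the summand $\lambda^kM_s$ of $R\Gamma_c(\UU_\sigma,\KK)$.

Hence multiplication by any element of the ideal of $A^\ast(Y\times T^r)$ generated by the pullbacks of $\gamma$ vanishes on $\lambda^kM_s$. By proposition \ref{nilp}, this ideal contains $Y\times t^{\times r}$, for some $r$ depending only on $\gamma$. So the homologically non-trivial cycle $t^{\times r}$ kills $\lambda^kM_s$ for every good $s$.
\end{proof}

\section{The main results}

\begin{theorem}\label{main}
Let $d\ge2$ and $n\ge1$. There exist a smooth projective variety $T$ and a homologically non-trivial cycle $t\in A^c(T)$ such that
\[
\kappa(X)\times t=0\quad\hbox{in}\ A^\ast(X^{2\beta+2}\times T)
\]
for every smooth hypersurface $X\subset\PP^{n+1}$ of degree $d$.
\end{theorem}

\begin{proof}
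We apply proposition \ref{key} to the variety $\PP^{n+2}$, with $D=\{x_0=0\}$, $\LL$ trivial, $L=\OO(d)$ and $s_\infty=x_0^d$. This yields an integer $k$ and a cycle $t$, which depend only on $d$ and $n$.

Let $q(x_1,\ldots,x_{n+2})$ be an equation of $X$. The section $s=x_0^d+q$ is good, and
\[
M_s=R\Gamma_c(\Af^{n+2},\GG),
\]
where $\GG$ is $\Kum(1+q)$ extended by zero. The function $q$ descends to the cone $Z:=\Af^{n+2}/\mu_d$. We keep the name $\GG$ for the corresponding object on $Z$, and on the resolution $\wt Z$ of $Z$ given by the total space of $\OO_{\PP^{n+1}}(-d)$. The motive $M':=R\Gamma_c(Z,\GG)$ is the $\mu_d$-invariant summand of $M_s$. Since $\wt Z\to Z$ contracts $\PP^{n+1}$ to the vertex, there is a distinguished triangle
\begin{equation}\label{tri}
M'\to R\Gamma_c(\wt Z,\GG)\to\bigoplus_{i=1}^{n+1}\one\tw{-i}.
\end{equation}

The function $q$ is linear on the fibres of $\wt Z\to\PP^{n+1}$. Over $\PP^{n+1}\setminus X$ it is a fibre coordinate, so this part contributes nothing, by (\ref{gm}). Over $X$ it vanishes, so that $\GG=\one$ there. Writing $h_{pr}(X)$ for the motive defined by $\pi_X$, we get
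\[
R\Gamma_c(\wt Z,\GG)=h(X)\tw{-1}=h_{pr}(X)\tw{-1}\oplus\bigoplus_{i=1}^{n+1}\one\tw{-i}.
\]
The triangle (\ref{tri}) splits, by theorem \ref{dm}(i). The objects $\one\tw{-i}$ have local endomorphism rings, so they can be cancelled from direct sums. Hence $M'\cong h_{pr}(X)\tw{-1}$.

It follows that $t$ kills $\lambda^kh_{pr}(X)$, and that $k>\beta$. By lemma \ref{formal}(v), $t$ kills $\lambda^{\beta+1}h_{pr}(X)$, which means that $\kappa(X)\times t=0$. Lemma \ref{formal}(iv) replaces $t$ by a cycle with rational coefficients, independently of $X$.
\end{proof}

\begin{theorem}\label{twisted}
Let $X$ be a connected smooth projective variety of positive dimension, and $D$ an SNC divisor which is the support of an effective ample divisor. Let $\LL$ be a character on $U=X\setminus D$ with non-trivial monodromy around every component of $D$. Then the Chow motive $\lambda^{|\chi(U)|+1}R\Gamma(U,\LL)$ is almost zero.
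\end{theorem}

This applies for instance to the non-trivial eigenspaces in the motive of any cyclic cover of $X$ that is totally branched along a smooth ample divisor.

\begin{proof}
Choose $L$, $s_\infty$ and $m>b$ as in notation \ref{not}, and let $t$ be given by proposition \ref{key}. Let $s$ be good, and put $g:=s/s_\infty$. The section $s_\infty+\varepsilon s$ is good for all but finitely many $\varepsilon$. Let $\GG$ be the extension by zero to $X\times C^\circ$ of $\LL\otimes\Kum(1+\varepsilon g)$, and let $M$ be its direct image on $C^\circ$. After shrinking $C$, this is a Chow motive over $C^\circ$, with fibres $M_{s_\infty+\varepsilon s}$. Since $\Psi$ is symmetric monoidal, lemma \ref{formal}(iii) shows that
\begin{equation}\label{limit}
t\ \hbox{kills}\ {\textstyle\bigwedge^k}\bigl(\Psi M[n]\bigr),\qquad\hbox{where}\ \Psi M=R\Gamma(X,\Psi\GG).
\end{equation}
The function $1+\varepsilon g$ is invertible near $U\times\{0\}$, and equals $1$ on it. Hence $(\Psi\GG)|_U=\LL$. Up to this point, the assumption on the monodromy of $\LL$ has not been used.

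Let $\iota\colon U\to X$ be the inclusion. Adjunction gives morphisms $\iota_!\LL\to\Psi\GG\to\iota_\ast\LL$, and their composition is an isomorphism by lemma \ref{clean}. So $R\Gamma(U,\LL)=R\Gamma_c(U,\LL)$ is a summand of $\Psi M$. Since $U$ is affine, its realization is concentrated in degree $n$ and has rank $|\chi(U)|$. We conclude by (\ref{limit}) and lemma \ref{formal}(v).
\end{proof}

\begin{theorem}\label{schur}
Every object of $\DM(\C)$ is almost Schur-finite. In particular, for every smooth projective variety $X$ there exist a partition $\mu$ and a homologically non-trivial cycle $t$ such that $p_\mu\times t=0$.
\end{theorem}

\begin{proof}
As a thick subcategory, $\DM(\C)$ is generated by Tate twists of motives of connected smooth projective varieties $X$. By lemma \ref{formal}(ii) it is enough to treat $h(X)$. We use induction on $n=\dim X$, the case $n=0$ being clear.

Let $L$ be the square of a very ample line bundle, $D=\dv(s_\infty)$ a smooth member of $|L|$, and $\LL$ trivial. Define $s$, $g$ and $M$ as in the previous proof. By (\ref{limit}), $\Psi M$ is almost Schur-finite. It remains to compare $\Psi M$ with $h(X)$.

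Let $X'$ be the blow-up of $X$ along $Z:=D\cap\dv(s)$. Then $g$ is a morphism $X'\to\PP^1$, which is smooth near the fibre $g^{-1}(\infty)\cong D$. Let $\GG_0$ be the extension by zero of $\Kum(1+\varepsilon x)$ to $\PP^1\times C^\circ$. By (\ref{gm}), its direct image on $C^\circ$ is zero. So the exceptional divisor $Z\times\PP^1$ does not contribute to the direct image of $g^\ast\GG_0$, and
\[
\Psi M=R\Gamma\bigl(X',\Psi(g^\ast\GG_0)\bigr).
\]
The restriction of $\Psi\GG_0$ to $\Af^1$ is $\one$, and $R\Gamma(\PP^1,\Psi\GG_0)=0$. By localization, its stalk at $\infty$ is $R\Gamma_c(\Af^1,\one)[1]=\one(-1)[-1]$.

Likewise, $\Psi(g^\ast\GG_0)$ restricts to $\one$ on $X'\setminus D$. Near $D$ it equals $g^\ast\Psi\GG_0$, because $g$ is smooth there. We thus have distinguished triangles
\[
R\Gamma_c(X'\setminus D,\one)\to\Psi M\to h(D)(-1)[-1],\qquad
R\Gamma_c(X'\setminus D,\one)\to h(X')\to h(D).
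\]
By induction $h(D)$ is almost Schur-finite. By lemma \ref{formal}(ii) so is $h(X')$, and so is its summand $h(X)$. Lemma \ref{formal}(iv) takes care of the coefficients.
\end{proof}

\section{A corollary}

\begin{corollary}\label{cor}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ge 2$, and let $t\in A^c(T)$ be as in theorem \ref{main}.

\noindent
(i) For every homologically trivial $\Gamma\in A^n(X\times X)$, there exists $r$ such that
\[
\Gamma^{\circ r}\times t=0\quad\hbox{in}\ A^\ast(X\times X\times T).
\]

\noindent
(ii) Suppose that $n=2$, and let $\Gamma\in A^2(X\times X)$ be such that $\Gamma_\ast H^{2,0}(X)=0$. There exists $r$ such that
\[
\bigl((\Gamma_\ast)^r a\bigr)\times t=0\quad\hbox{in}\ A^\ast(X\times T)
\]
for all zero-cycles $a$ of degree zero.
\end{corollary}

\begin{proof}
(i) The correspondences $z$ with $z\times t=0$ form a proper tensor ideal in the category of Chow motives. In the pseudo-abelian envelope of the quotient, $h(X)$ is finite-dimensional by theorem \ref{main}. Traces are unchanged, so the image of $\Gamma$ is numerically trivial. It is nilpotent by Kimura's nilpotence theorem, which is valid in any rigid $\QQ$-linear tensor category whose unit has endomorphism ring $\QQ$ \cite[Proposition 7.5]{Kim}, \cite[Proposition 9.1.14]{AK}.

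(ii) Let $\pi_{tr}$ be obtained from $\pi_X$ by subtracting the projector on the primitive N\'eron--Severi group, which is a sum of products of divisors. It acts as the identity on zero-cycles of degree zero. The kernel of $\Gamma_\ast$ on $H^2(X,\QQ)$ is a Hodge substructure containing $H^{2,0}$, so it contains the transcendental cohomology. Thus $\Gamma\circ\pi_{tr}$ is homologically trivial. Apply (i) to it, and let the resulting relation act on $a$.
\end{proof}

\end{document}
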